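# Sharp rates of convergence to the collective coordinate front of the stochastic Nagumo equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast solutions of the Nagumo equation with a fluctuating threshold approach the stochastic front predicted by the collective coordinate method. Neither the noise nor the initial perturbation is assumed small. We compute the decay exponent of the expected error in closed form and show that it vanishes at an explicit noise-dependent threshold, beyond which the predicted speed fails for step data. We also compute the almost sure exponent in an explicit parameter region, where it is larger than the exponent in the mean, and bound it from both sides elsewhere.

## 1. Introduction

Fronts in fluctuating environments are often described by a few variables, such as a position and a width. To use such a description one needs to know which solutions it captures and how quickly its error decays. A standard test case is the Nagumo equation with a randomly fluctuating threshold, where Itô noise makes the front steeper and slower [2, 3]. Cartwright and Gottwald [1] derived formal collective coordinate equations for this model. These predict the width, speed and diffusion coefficient of the front, and a relaxation rate for its shape.

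Rigorous work on stochastic fronts has concentrated on weak noise [4–7]. The closest result is due to Hamster and Hupkes [5]. They showed that the predicted front is an exact solution, and that it is exponentially stable with high probability for small noise and data close to it in $H^1$. Global convergence is known for deterministic bistable and pushed fronts [8, 9], and bistable fronts in random media were studied in [10]. Without noise, An, Henderson and Ryzhik [11, 12] introduced the shape defect function and used it to obtain explicit rates for steep data. We are not aware of an earlier determination of the rate in the presence of noise.

Here we find the exact rate in the mean at every noise strength, for a class of large data that includes the step function. The main idea is to integrate the shape defect of [11] against a weight that depends on the value of the solution. The result obeys a linear inequality governed by an exactly solvable operator, up to one nonlinear term. This term has a favourable sign when the weight is concave. The optimal weight need not be concave, but its cube root is, and this suffices.

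Section 2 introduces the model and states the results. Section 3 sets up the weighted estimates, which are applied to the mean error in Section 4 and to the pathwise error in Section 5. Section 6 establishes the limits of validity, and Section 7 contains a discussion. Explicit formulae and parabolic estimates are collected in two appendices.

## 2. Model

We consider the Itô equation
$$du=[Du_{xx}+u(1-u)(u-b)]\,dt+\sigma u(1-u)\,dB,\qquad x\in\mathbb R, \tag{1}$$
with $D>0$, $\sigma\ge0$, $b\in\mathbb R$ and a scalar Brownian motion $B$. For measurable $u_0:\mathbb R\to[0,1]$ there is a unique mild solution with values in $[0,1]$. It depends continuously on $u_0$ in $L^2(e^{-|x|}dx)$.

The reduction of [1] predicts the front $U(x-\phi(t))$, where $U(x)=\frac12(1-\tanh\bar wx)$ and
$$\bar w=\sqrt{\frac{1+\sigma^2}{8D}},\qquad \phi(t)=\bar c\,t+\frac{\sigma}{2\bar w}B(t),\qquad \bar c=\sqrt{\frac D2}\,\frac{1-2b}{\sqrt{1+\sigma^2}} .$$

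We call $u_0$ *admissible* if it is not almost everywhere equal to the constant $0$ or to the constant $1$, and if for some $M\ge0$
$$u_0(y)(1-u_0(x))\,e^{2\bar w(y-x)}\le e^M u_0(x)(1-u_0(y))\qquad\text{for all }x<y. \tag{2}$$
We call it *steep* if one can take $M=0$. The step $\mathbf 1_{x<0}$ and all tanh profiles of inverse width at least $\bar w$ are steep. Every function lying between two translates of $U$ is admissible, whether monotone or not. So is every non-increasing function that passes from $1$ to $0$ within a bounded interval.

### 2.1. Main results

Put $\varrho=|1-2b|$ and $\nu=(1+2\sigma^2)/(1+\sigma^2)\in[1,2)$. Define
$$\Lambda=\begin{cases}\left(\frac32+\sigma^2\right)b(1-b), & 2\varrho(1+\sigma^2)\le1,\\[4pt] \dfrac{(2+2\sigma^2-\varrho)^2}{8(1+2\sigma^2)}, &\text{otherwise},\end{cases}$$
$$\Gamma=\begin{cases}\nu\Lambda, & 2\varrho\ge1+2\sigma^2,\\[2pt] \dfrac{3+2\sigma^2}{8}\left(1-\dfrac{\varrho^2}{(1+\sigma^2)(1+2\sigma^2)}\right), &\text{otherwise}.\end{cases}$$
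For a random shift $\xi$ we consider the errors
$$R(t)=\|u(\cdot,t)-U(\cdot-\phi(t)-\xi)\|_\infty,\qquad R_*(t)=\inf_y\|u(\cdot,t)-U(\cdot-y)\|_\infty\le R(t).$$

**Theorem 1.** *Let $\varrho<2(1+\sigma^2)$ and let $u_0$ be admissible.*

*(i) There is a finite random variable $\xi$ such that*
$$\limsup_{t\to\infty}\tfrac1t\log\mathbb E R(t)\le-\Lambda,\qquad \limsup_{t\to\infty}\tfrac1t\log R(t)\le-\Gamma\quad\text{a.s.}$$

*(ii) If $u_0$ is steep and is not a translate of $U$, then*
$$\liminf_{t\to\infty}\tfrac1t\log\mathbb E R_*(t)\ge-\Lambda,\qquad \liminf_{t\to\infty}\tfrac1t\log R_*(t)\ge-\nu\Lambda\quad\text{a.s.}$$

For the data in (ii), therefore, **$\mathbb E R(t)=e^{-\Lambda t+o(t)}$**, and no other choice of phase improves the exponent. If also $2\varrho\ge1+2\sigma^2$, then $R(t)=e^{-\nu\Lambda t+o(t)}$ almost surely. The hypothesis on $\varrho$ covers the whole bistable range $0<b<1$ for every $\sigma$.

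The next result shows that the restrictions on $\varrho$ and on the tails of $u_0$ cannot be dropped. We write $X(t)$ for the point where $u=\frac12$.

**Theorem 2.** *The following hold almost surely.*

*(a) If $\varrho=2(1+\sigma^2)$ and $u_0$ is as in Theorem 1(ii), then $\frac1t\log R_*(t)\to0$.*

*(b) If $\varrho>2(1+\sigma^2)$ and $u_0=\mathbf 1_{x<0}$, then*
$$\limsup_{t\to\infty}\operatorname{sgn}(\bar c)X(t)/t\le\sqrt{2D(\varrho-1-\sigma^2)}<|\bar c|.$$

*(c) Let $u_0(x)=U(\kappa x)$ with $0<\kappa<1$. If $\varrho<(1+\kappa)(1+\sigma^2)$, then $R$ and $\mathbb ER$ decay exponentially for a suitable $\xi$. If $\varrho>(1+\kappa)(1+\sigma^2)$, then $\liminf\operatorname{sgn}(\bar c)X(t)/t>|\bar c|$.*

## 3. Weighted estimates for the shape defect

From now on we use $2\bar wx$ and $(1+\sigma^2)t/2$ as space and time variables, and rescale $B$ to a standard Brownian motion. Set
$$c=\frac{1-2b}{1+\sigma^2},\qquad s^2=2(\nu-1),\qquad \beta(t)=ct+sB(t).$$
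Then $U(x)=(1+e^x)^{-1}$, $\phi=\beta$, and (1) becomes
$$du=[u_{xx}+(2-\nu)u(1-u)(2u-1)]\,dt+u(1-u)\,d\beta. \tag{3}$$
The symmetry $(u,x,B)\mapsto(1-u,-x,-B)$ allows us to assume $c\ge0$. The hypothesis of Theorem 1 reads $c<2$, and $\Lambda$ becomes
$$\lambda(c)=\begin{cases}\left(1-\frac\nu4\right)\left(1-\frac{c^2}{(2-\nu)^2}\right), & 2c\le(2-\nu)^2,\\[3pt] \frac{(2-c)^2}{4\nu}, &\text{otherwise}.\end{cases}$$

Let $v=\log\frac u{1-u}$ and $T=2u-1=\tanh\frac v2$. By Itô's formula,
$$dv=[v_{xx}-T(v_x^2-1)]\,dt+d\beta, \tag{4}$$
so the noise has become additive, as in the Doss–Sussmann method [13]. The slope $p=-v_x$ satisfies
$$p_t=p_{xx}+\big(T(p^2-1)\big)_x. \tag{5}$$
The front corresponds to $p\equiv1$. Writing $\langle\cdot\rangle$ for integration over $x$, we measure the deviation from it by
$$m=p-1,\qquad \zeta=u(1-u)m=-u_x-u(1-u),\qquad S(t)=\langle|\zeta|\rangle .$$
The function $\zeta$ is the shape defect of [11]. The next lemma is proved in Appendix B.

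**Lemma 3.** *Let $u_0$ be admissible.*

*(a) Almost surely $0<u<1$ for $t>0$, and all $x$-derivatives of $u$ are bounded, locally uniformly in $t>0$.*

*(b) The $\frac12$-Hölder seminorm $H_t$ of $\zeta(\cdot,t)$ satisfies $\sup_{t\ge1}\mathbb EH_t^q<\infty$ for all $q\ge1$.*

*(c) Almost surely $m\ge-\delta(t)$, where $\delta(t)=M(1+2e^{3M})/\sqrt t$.*

Fix an integer $t_0\ge1$ with $\delta(t_0)\le\frac12$. For $t\ge t_0$ we have $p\ge\frac12$ and $|m|\le p$.

A *weight* is a smooth positive function $\chi(v)$ which, together with its first two derivatives, decays exponentially as $|v|\to\infty$. Primes denote $v$-derivatives. Changing variables from $x$ to $v$ gives
$$\langle|m|\chi\rangle\le\int\chi\,dv,\qquad\text{and in particular}\quad S\le1. \tag{6}$$

Since $u$ is monotone, interpolation on $[x,x+1]$ and $[x-1,x]$ together with Lemma 3(a) gives $|\partial_x^ju|\le C(u(1-u))^{1-\varepsilon}$ for all $j\ge1$ and $\varepsilon>0$. Hence $m,m_x,m_{xx}=O(e^{\varepsilon|v|})$, pathwise and locally uniformly in time. This justifies the integrations by parts and exchanges of integrals below.

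Define the operators
$$\mathcal L\chi=\nu\chi''+(2T+c)\chi',\qquad \mathcal N\chi=\chi''+T\chi'=u^2(1-u)^2\,\frac{d^2\chi}{du^2}.$$

**Lemma 4.** *Let either $p_0=1$ and $F\in\{m,|m|\}$, or $p_0>1$ and $F=(p-p_0)_+$. For every weight $\chi$ and $t\ge t_0$,*
$$d\langle F\chi\rangle=A\,dt+s\langle F\chi'\rangle\,dB,\qquad A\le\big\langle F\,[\mathcal L\chi+(pp_0-1)\mathcal N\chi]\big\rangle,$$
*with equality when $F=m$.*

*Proof.* By (5), $G=p-p_0$ satisfies
$$G_t=G_{xx}+(T(p+p_0)G)_x-(p_0^2-1)T'p.$$
The last term is non-positive and vanishes for $p_0=1$. Kato's inequality gives $F_t\le F_{xx}+(T(p+p_0)F)_x$ in distributions, with equality for $F=m$. By (4),
$$d\chi=\big[(c-p_x-T(p^2-1))\chi'+\tfrac{s^2}2\chi''\big]dt+s\chi'\,dB.$$
Also $\partial_x\chi=-p\chi'$ and $\partial_x^2\chi=p^2\chi''-p_x\chi'$. As $F$ has no martingale part, integration by parts yields
$$A\le\big\langle F\big[(p^2+\tfrac{s^2}2)\chi''-2p_x\chi'+(pp_0+1)T\chi'+c\chi'\big]\big\rangle .$$
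In each case $2Fp_x=(FG)_x$, so $-2\langle Fp_x\chi'\rangle=-\langle FGp\chi''\rangle$. Finally, $p^2-Gp=pp_0$. ∎

We call $A$ the drift of $\langle F\chi\rangle$. The shape defect also controls the position of the front. For $t\ge t_0$ and integers $n\ge t_0$ put
$$\xi_t=\langle u-\mathbf 1_{x<0}\rangle-\beta(t),\qquad \Theta_n=\sup_{n\le t\le n+1}\big(S(t)+|\xi_t-\xi_n|\big).$$

**Lemma 5.** *We have $\mathbb E\Theta_n\le C\,\mathbb ES(n)$. If $\sum\Theta_n<\infty$, then $\xi_t$ converges to a limit $\xi$, and $R(t)\le C\sum_{n\ge\lfloor t\rfloor}\Theta_n$.*

*Proof.* Apply Lemma 4 with $F=|m|$ and $\chi=u(1-u)$. Since $\mathcal N\chi\le0$ and $m\ge-1$, the drift of $S$ is at most $CS$. Its diffusion coefficient is at most $sS$ in modulus. On $[n,n+1]$ we therefore have $S(t)\le CS(n)\mathcal E_t$, where $\mathcal E$ is a stochastic exponential with bounded integrand started at time $n$. Doob's inequality gives $\mathbb E\sup_{[n,n+1]}S\le C\,\mathbb ES(n)$.

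Integrating (3) and using $u(1-u)=-u_x-\zeta$ gives
$$d\xi_t=-\langle((2-\nu)T+c)\zeta\rangle\,dt-s\langle\zeta\rangle\,dB.$$
The first claim now follows from the Burkholder–Davis–Gundy inequality.

For the second claim let $E=u-U(\cdot-X)$. Then $E(X)=0$ and $E_x=-(1-u-U)E-\zeta$. For $x>X$ we have $1-u-U\ge\frac12-U\ge0$, and $\int_0^\infty U=\log2$. Hence
$$|E(x)|\le\int_X^x\min\{1,2e^{-(x-y)/2}\}\,|\zeta(y)|\,dy,$$
and symmetrically for $x<X$. It follows that $\|E\|_\infty\le S$ and
$$|\xi_t+\beta(t)-X(t)|=|\langle E\rangle|\le4S. \tag{7}$$
Since $|U_x|\le\frac14$, we obtain $R(t)\le2S(t)+\frac14|\xi_t-\xi|$. ∎

## 4. Convergence in the mean

Let $0\le c<2$, and write $\lambda=\lambda(c)$ and $a_*=(2-c)/(2\nu)\le1$. Appendix A provides a weight $\chi_*=u^{a_0}(1-u)^{a_1}$ with
$$\mathcal L\chi_*\le-\lambda\chi_*,\qquad a_0+a_1\le3,\qquad a_0,a_1\ge a_*. \tag{8}$$
Constants in this section may depend on a small parameter $\varepsilon>0$ unless stated otherwise.

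### 4.1. Upper bound

**Step 1: the third moment.** Let $\ell=\chi_*'/\chi_*$ and $\hat\chi=\chi_*^{1/3}$. Both exponents of $\hat\chi$ are at most $1$. Hence $\hat\chi\ge u(1-u)$, and (A2) gives $-C\hat\chi\le\mathcal N\hat\chi\le0$. By Lemma 3(c), $m\mathcal N\hat\chi\le C\delta(t)\hat\chi$.

Set $Z=\langle|m|\hat\chi\rangle$. The Cauchy–Schwarz inequality gives $\langle|m|\hat\chi'\rangle^2\le\frac19Z\langle|m|\hat\chi\ell^2\rangle$. By Lemma 4 and Itô's formula, the drift of $Z^3$ is at most
$$Z^2\Big\langle|m|\hat\chi\Big[\nu\ell'+\frac{\nu+s^2}3\ell^2+(2T+c)\ell+C\delta(t)\Big]\Big\rangle .$$
Now $(\nu+s^2)/3=\nu-\frac23\le\nu$. The square bracket is therefore at most $\mathcal L\chi_*/\chi_*+C\delta(t)\le-\lambda+C\delta(t)$. Since $Z$ is bounded by (6) and $\delta(t)\to0$,
$$\mathbb ES(t)^3\le\mathbb EZ(t)^3\le Ce^{-(\lambda-\varepsilon)t}. \tag{9}$$

**Step 2: a weight that is concave in the tails.** The function $A_0(a)=(2-c)a-\nu a^2$ has its maximum at $a_*$, and $A_0(a_*)\ge\lambda$. Choose $0<\alpha<a_*$ with $A_0(\alpha)\ge\lambda-\varepsilon/2$, and let $\tilde\chi=(u(1-u))^\alpha$. By (A1) and (A2),
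$$\mathcal L\tilde\chi\le\big[-\lambda+\tfrac\varepsilon2+Cu(1-u)\big]\tilde\chi,\qquad \mathcal N\tilde\chi\le-\tfrac12\alpha(1-\alpha)\tilde\chi .$$

Put $\chi=\chi_*+\eta\tilde\chi$. For small $\eta>0$ we have $\mathcal L\chi\le-(\lambda-\varepsilon)\chi$. Indeed, both summands satisfy this inequality for large $|v|$, and on the remaining compact set the margin $\varepsilon\chi_*$ absorbs the contribution of $\eta\tilde\chi$.

By (8), $\chi_*/\tilde\chi\to0$ as $|v|\to\infty$. Hence $\mathcal N\chi\le0$ for $|v|\ge K$, with some finite $K$. Moreover $|\mathcal N\chi|\le C\chi$ and $\chi\ge\eta u(1-u)$.

**Step 3: the first moment.** Let $N=\langle|m|\chi\rangle\ge\eta S$. Split the nonlinear term in Lemma 4 according to the sign of $m$. The drift of $N$ is then at most
$$-(\lambda-\varepsilon-C\delta(t))N+C\int_{|v|\le K}m^2\,dx .$$
The last integral is at most $C\|\zeta\|_\infty S$. The Hölder bound on $\zeta$ implies $\|\zeta\|_\infty^3\le4H_t^2S$. Young's inequality gives
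$$C\|\zeta\|_\infty S\le CH_t^{2/3}S^{4/3}\le\varepsilon N+CH_t^4S^3 .$$

Use Hölder's inequality with $q>1$ close to $1$, Lemma 3(b), the bound $S\le1$ and (9). This gives
$$\mathbb E[H_t^4S^3]\le C(\mathbb ES^3)^{1/q}\le Ce^{-(\lambda-2\varepsilon)t}.$$
For large $t$ we thus have, in integrated form,
$$\tfrac d{dt}\mathbb EN\le-(\lambda-3\varepsilon)\mathbb EN+Ce^{-(\lambda-2\varepsilon)t}.$$
Consequently $\mathbb ES(t)\le Ce^{-(\lambda-3\varepsilon)t}$. By Lemma 5,
$$\limsup_{n\to\infty}\tfrac1n\log\mathbb E\Theta_n\le-\lambda(c), \tag{10}$$
and the first assertion of Theorem 1(i) follows.

### 4.2. Lower bound

Here we allow $0\le c\le2$. Let $u_0$ be steep and not a translate of $U$. Then $m\ge0$ and we may take $t_0=1$.

In fact $m>0$ for $t>0$. Otherwise the strong maximum principle for $m_t=m_{xx}+(T(m+2)m)_x$ gives $m\equiv0$ on an initial time interval, and (4) then makes $u_0$ a translate of $U$.

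**Step 1: a subsolution.** For $0<\varepsilon<1$ we construct a weight with
$$\mathcal L\chi\ge-(\lambda+36\varepsilon)\chi,\qquad \chi\le Cu^2(1-u)^2, \tag{11}$$
such that the first two derivatives of $\log\chi$ are bounded uniformly in $\varepsilon$. Let $g'=-6\tanh(\varepsilon(v-v_1))$, so that $g''\ge-6\varepsilon$.

If $2c<(2-\nu)^2$, then $\mathcal L\chi_*=-\lambda\chi_*$, and $J=2\nu\ell+2T+c$ is decreasing and has a zero (Appendix A). Take this zero as $v_1$ and put $\chi=\chi_*e^g$. Since $Jg'\ge0$,
$$\mathcal L\chi/\chi=-\lambda+Jg'+\nu g'^2+\nu g''\ge-\lambda-12\varepsilon .$$

Otherwise put $\chi=e^g$, with $v_1$ so negative that $u\le\varepsilon$ for $v\le v_1+1/\varepsilon$. In that region
$$\mathcal L\chi/\chi\ge\nu g'^2-(2-c)g'-36\varepsilon\ge-\lambda-36\varepsilon.$$
In the complementary region $|g'|>4\ge|2T+c|$, so $\mathcal L\chi/\chi\ge-12\varepsilon$. This proves (11).

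**Step 2: truncation.** Define
$$F=m-\frac{(m-\varepsilon)_+}{1+\varepsilon}.$$
This equals $m$ where $m\le\varepsilon$ and $\varepsilon p/(1+\varepsilon)$ elsewhere, so $0<F\le m$. With $p_0=1+\varepsilon$ one has the identity
$$m^2-(p-p_0)_+(p-1/p_0)=F\min(m,\varepsilon).$$
Subtracting two instances of Lemma 4 shows that, for any weight, the drift of $\langle F\chi\rangle$ is at least
$$\big\langle F\,[\mathcal L\chi+\min(m,\varepsilon)\mathcal N\chi]\big\rangle . \tag{12}$$
For the weight in (11) this is at least $-(\lambda+C_1\varepsilon)\langle F\chi\rangle$, with $C_1$ independent of $\varepsilon$. The stochastic integrand is bounded by (6). Hence
$$\mathbb E\langle F\chi\rangle(t)\ge C^{-1}e^{-(\lambda+C_1\varepsilon)t}. \tag{13}$$

**Step 3: comparison with $R_*$.** Regard $\chi$ as a function of $u$, and let $\tilde U$ be any translate of $U$. Since $\langle p\chi(u)\rangle=\int\chi\,dv=\langle\chi(\tilde U)\rangle$,
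$$\langle F\chi\rangle\le\langle m\chi\rangle=\langle\chi(\tilde U)-\chi(u)\rangle .$$
We can write $\chi=u(1-u)k(u)$, where $k$ is Lipschitz and $k\le Cu(1-u)$. Therefore
$$|\chi(\tilde U)-\chi(u)|\le C|u-\tilde U|\,\big[u(1-u)+\tilde U(1-\tilde U)\big].$$
The square bracket has integral at most $2$, because $p\ge1$. Thus
$$\langle F\chi\rangle\le CR_*. \tag{14}$$
Combining (13) with (14) and letting $\varepsilon\to0$ proves the first assertion of Theorem 1(ii).

## 5. Almost sure convergence

If $s=0$ the solution is deterministic and $\Gamma=\nu\Lambda=\Lambda$. We therefore assume $s>0$.

### 5.1. Upper bound

For $c'\in[0,2)$ consider the density
$$L_t=\exp\Big(\frac{c'-c}sB(t)-\frac{(c'-c)^2}{2s^2}t\Big).$$
Under the corresponding measure $\beta$ has drift $c'$. Equation (3) involves $c$ only through $\beta$, so (10) gives
$$\mathbb E[L_{n+1}\Theta_n]\le Ce^{-(\lambda(c')-\varepsilon)n}.$$
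The Borel–Cantelli lemma and $B(t)/t\to0$ imply
$$\limsup_{n\to\infty}\tfrac1n\log\Theta_n\le-\Big[\lambda(c')-\frac{(c-c')^2}{4(\nu-1)}\Big]\quad\text{a.s.} \tag{15}$$

If $c\ge\nu/2$, choose $c'=\nu c-2(\nu-1)$, which lies in $[\frac12(2-\nu)^2,2)$. The bracket in (15) then equals $(2-c)^2/4=\nu\lambda(c)$.

If $c<\nu/2$, choose $c'=(2-\nu)^2c/\nu$, which is less than $\frac12(2-\nu)^2$. Using $(2-\nu)^2+(\nu-1)(4-\nu)=\nu$, the bracket equals $(1-\nu/4)(1-c^2/\nu)$.

In the original units these are the two values of $\Gamma$. Lemma 5 completes the proof of Theorem 1(i).

### 5.2. Lower bound

Let $\chi$ and $F$ be as in Section 4.2. Put $h=\log\chi$ and $N=\langle F\chi^\nu\rangle>0$. Apply (12) to the weight $\chi^\nu$, and bound the Itô correction by the Cauchy–Schwarz inequality. The drift of $\log N$ is at least the average, with respect to $F\chi^\nu dx/N$, of
$$\nu^2h''+\nu^3h'^2+\nu(2T+c)h'-\tfrac{s^2}2\nu^2h'^2-C_2\varepsilon=\nu\,\frac{\mathcal L\chi}\chi-C_2\varepsilon .$$
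Here $C_2$ is independent of $\varepsilon$. The martingale part of $\log N$ has a bounded integrand, so it is $o(t)$ almost surely. By (11),
$$\liminf_{t\to\infty}\tfrac1t\log N\ge-\nu\lambda-(36\nu+C_2)\varepsilon .$$
The proof of (14) applies equally to $\chi^\nu$. Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## 6. Range of validity of the collective coordinate equations

We now prove Theorem 2.

**Part (a).** The lower bounds in Sections 4.2 and 5.2 hold at $c=2$, where $\lambda=0$. Since $R_*\le1$, the claim follows.

**Part (b).** Let $c>2$, and set $k=\sqrt{c-1}>1$, $\mu=\sqrt{(k^2-1)/2}$ and $x_1=\pi/(2\mu)$. Define $\Phi(x)=-2\log\sin\mu x$ on $(0,x_1)$ and $\Phi=0$ for $x\ge x_1$. For $x>0$ put
$$\bar v=x_0-kx+(k^2-1)t+\beta(t)+\Phi(x).$$
Since $\inf_t\beta(t)>-\infty$, we can choose a random $x_0\ge0$ such that $T(\bar v)\ge\frac12$ for $0<x\le x_1$ and all $t$. The residual of $\bar v$ in (4) is
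$$k^2-1-\Phi''+T(\bar v)\big((k-\Phi')^2-1\big).$$
On $(0,x_1)$ this is non-negative because $\Phi''=k^2-1+\frac12\Phi'^2$ and $\Phi'\le0$. For $x>x_1$ it equals $(1+T)(k^2-1)\ge0$.

Thus $\bar v$ is a supersolution that is infinite at $x=0$. It dominates the solutions with data $v_0=-nx$ for $n\ge k$, and hence their limit, the solution with step data. It follows that
$$\limsup_{t\to\infty}X(t)/t\le(c+k^2-1)/k=2\sqrt{c-1}<c.$$
This is (b) in the rescaled units.

**Part (c).** The maximum principle for (5) gives $\kappa\le p\le1$. Lemmas 4 and 5 therefore hold for all $t\ge0$, with an extra factor $1/\kappa$ in (6).

Suppose $c<1+\kappa$. Take
$$\chi=u^{(1+\kappa-c)/4}(1-u)^{(1+\kappa+c)/4},\qquad I=(1+\kappa)T+c,\qquad d=\nu+\kappa-1\in(0,2).$$
Then $\chi'=-\frac14I\chi$, $\chi\ge u(1-u)$ and $\mathcal N\chi\le0$. Hence
$$\mathcal L\chi+m\mathcal N\chi\le d\chi''+I\chi'=-\tfrac14\big[dI'+(1-\tfrac d4)I^2\big]\chi .$$
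The bracket is positive and has positive limits as $v\to\pm\infty$, so it is bounded away from zero. By Lemma 4, $\mathbb ES$ decays exponentially. Lemma 5 and the Borel–Cantelli lemma give the claim.

If $c>1+\kappa$, use the subsolution $-\kappa x-(1-\kappa^2)t+\beta(t)$ of (4). It gives $\liminf X(t)/t\ge(c-1+\kappa^2)/\kappa>c$. ∎

### 6.1. Comparison with the collective coordinate prediction

We return to the original units. Under the hypotheses of Theorem 1, estimate (7) shows that $X(t)-\phi(t)$ converges almost surely. The width, the speed $\bar c$ and the variance $\sigma^2/(4\bar w^2)$ per unit time predicted in [1] are therefore asymptotically exact at every noise strength. For $0<b<1$, Theorem 2(c) extends this to solutions started from the deterministic front.

The predicted relaxation rate is not exact. Linearizing the width equation of [1] gives
$$\Lambda_{\rm cc}=\frac{3(1+\sigma^2)}{2(\pi^2-6)},$$
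independently of $b$, whereas $\Lambda\le(3+2\sigma^2)/8<\Lambda_{\rm cc}$. For the parameters $b=0.1$ and $\sigma=0.75$ used in [1], the formulae give $\Lambda_{\rm cc}\approx0.606$ and $\Lambda\approx0.318$. The almost sure rate for steep data lies between $0.416$ and $0.433$.

At $\sigma=0$, $\Lambda$ reduces to the classical spectral gap of the Nagumo front in an optimally weighted space. In the monostable range it agrees with the rate found in [12], and the threshold $\varrho=2$ is the pushed–pulled transition of [14].

## 7. Discussion and outlook

We have obtained the exact exponent with which the expected error of the collective coordinate front decays, without a smallness assumption on the noise or the data. The formulae show that $\Gamma>\Lambda$ whenever $\sigma>0$ and $b\ne\frac12$. In that case the expected error for steep data is dominated by rare noise paths. Estimate (15) suggests that these are paths along which the front travels unusually fast.

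Three questions remain open here. For $\sigma>0$ and $2\varrho<1+2\sigma^2$ our almost sure bounds do not coincide. For the shallow data of Theorem 2(c) we have not determined the optimal exponent. Finally, the argument uses the comparison principle and the spatial uniformity of the noise. It does not cover the systems treated in [5] or the additive noise considered in [1].

## Appendix A. Explicit formulae for the weights

Let $\chi=u^{a_0}(1-u)^{a_1}$ and $k=a_0+a_1$. Then $\ell=\chi'/\chi=a_0-ku$ and $\ell'=-ku(1-u)$. Put
$$A_0(a)=(2-c)a-\nu a^2,\qquad A_1(a)=(2+c)a-\nu a^2.$$
The expression $\mathcal L\chi/\chi=\nu(\ell'+\ell^2)+(4u-2+c)\ell$ is quadratic in $u$. Its values at $u=0,1$ and its leading coefficient give
$$\mathcal L\chi/\chi=-(1-u)A_0(a_0)-uA_1(a_1)+k(4-\nu-\nu k)\,u(1-u). \tag{A1}$$
Similarly,
$$\mathcal N\chi/\chi=-a_0(1-a_0)(1-u)^2-a_1(1-a_1)u^2-2a_0a_1u(1-u). \tag{A2}$$
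For $\chi_*$ we take $k=4/\nu-1\in(1,3]$, which removes the last term of (A1).

If $2c<(2-\nu)^2$, put $\theta=c/(2-\nu)$, $a_0=k(1-\theta)/2$ and $a_1=k(1+\theta)/2$. Then
$$A_0(a_0)=A_1(a_1)=\tfrac14k\nu(1-\theta^2)=\lambda.$$
Thus $\mathcal L\chi_*=-\lambda\chi_*$. Up to conjugation, $\chi_*$ is the ground state of a Rosen–Morse potential [15]. Moreover
$$J=2\nu\ell+2T+c=(2-\nu-2\theta)-2(2-\nu)u,\qquad 2-\nu-2\theta=2\nu(a_0-a_*)>0.$$
So $J$ decreases through zero, and $a_1\ge a_0>a_*$.

If $2c\ge(2-\nu)^2$, put $a_0=a_*$ and $a_1=k-a_*$. Then
$$a_1-a_0=\frac{2+c-\nu}\nu>0,\qquad A_0(a_0)=\lambda,\qquad A_1(a_1)-\lambda=\frac{2c-(2-\nu)^2}\nu\ge0.$$
This proves (8) in both cases.

## Appendix B. Proof of Lemma 3

Let $\psi=v+x-\beta$. Condition (2) says that $\psi_0(y)\le\psi_0(x)+M$ for $x<y$, with values in $[-\infty,\infty]$. Truncation and mollification of $\psi_0$ preserve this inequality. For the resulting smooth data, $\psi$ is the classical solution of the pathwise equation
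$$\psi_t=\psi_{xx}+T(v)\,P(\psi_x),\qquad P(q)=2q-q^2. \tag{B1}$$
Both $\psi$ and $\psi_x=-m$ remain bounded, by the maximum principle for (B1) and (5). We prove estimates that are uniform in this approximation. They pass to the limit by continuous dependence.

**Parts (a) and (b).** Fix $t>0$ and a small constant $r_0>0$. Let $h_t$ be the largest $h\le\min(t,1)$ such that $\beta$ oscillates by at most $r_0$ on $[t-h,t]$. On this interval put $\gamma(\tau)=\beta(\tau)-\beta(t)$ and $\tilde u=(1+e^{\gamma-v})^{-1}$. Then $\tilde u(t)=u(t)$ and
$$\tilde u_\tau=\tilde u_{xx}-\frac{2(e^\gamma-1)}{1+(e^\gamma-1)\tilde u}\,\tilde u_x^2+T(v)\,\tilde u(1-\tilde u). \tag{B2}$$

Define
$$Q(\vartheta)=\sup_{0<\vartheta'\le\vartheta}\sqrt{\vartheta'}\,\|\tilde u_x(t-h_t+\vartheta')\|_\infty.$$
Duhamel's formula between the elapsed times $\vartheta'/2$ and $\vartheta'$ gives $Q\le C_0(1+r_0Q^2)$ with an absolute constant $C_0$. The function $Q$ is continuous and starts from zero. Hence $Q\le2C_0$ provided $4C_0^2r_0<1$.

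The source in (B2) is therefore $O(1/h_t)$ on the second half of the interval. Another application of Duhamel's formula gives $H_t\le Ch_t^{-3/4}$. For $t\ge1$ and $h\le1$ we have $\mathbb P(h_t<h)\le Ce^{-1/(Ch)}$, which proves (b).

The source in (B2) is smooth in $(\tilde u,\tilde u_x)$, so parabolic bootstrapping bounds all higher $x$-derivatives in terms of $h_t$. The function $h_t$ is locally bounded away from zero for $t>0$. The strong maximum principle for $\tilde u$ and $1-\tilde u$ gives $0<u<1$. This proves (a).

**Part (c).** We use the two-point method of Kruzhkov and of Andrews and Clutterbuck [16]. Comparison of $v$ with its translates gives
$$v(y,t)\le v(x,t)\qquad\text{whenever }y-x\ge M. \tag{B3}$$
Define $\Psi(0)=0$ and $\Psi'(r)=1+2e^{3(M-r)}$, and put
$$\omega(r,t)=2M\operatorname{erf}\frac{\Psi(r)}{\sqrt{8(t+\tau)}} .$$
Then $\omega$ is concave and non-decreasing in $r\ge0$. Since $\Psi'\ge1$, and $\Psi''+2\Psi'\le0$ on $[0,M]$,
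$$\omega_t\ge2\omega_{rr}+4\omega_r\mathbf 1_{r<M}. \tag{B4}$$

For $y\ge x$ and $r=y-x$ let $W=\psi(y,t)-\psi(x,t)-\omega(r,t)$. This function is bounded and vanishes on the diagonal. For small $\tau>0$ it is initially non-positive, because the approximating datum is Lipschitz. With $q=\omega_r$, equation (B1) gives
$$W_t-\Delta W\le C|\nabla W|+\big[T(v(y))-T(v(x))\big]P(q)-\omega_t+2\omega_{rr}.$$

Consider a point where $W>0$.

- If $q\le2$, then $0\le P(q)\le2q$. By (B3) the product term is at most $4q\mathbf 1_{r<M}$.
- If $q>2$, concavity gives $\omega\ge qr$, so $v(y)>v(x)$. As $P(q)<0$, the product term is negative.

By (B4), $W_t-\Delta W\le C|\nabla W|$ wherever $W>0$. The maximum principle gives $W\le0$. Letting $y\downarrow x$, we obtain
$$-m=\psi_x\le\omega_r(0,t)\le M(1+2e^{3M})/\sqrt t .\qquad ∎$$

## References

1. M. C. Cartwright and G. A. Gottwald, A collective coordinate framework to study the dynamics of travelling waves in stochastic partial differential equations, arXiv:1806.07194.
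2. J. Armero et al., External fluctuations in front propagation, *Phys. Rev. Lett.* 76 (1996), 3045.
3. G. J. Lord and V. Thümmler, Freezing stochastic travelling waves, arXiv:1006.0428.
4. W. Stannat, Stability of travelling waves in stochastic Nagumo equations, arXiv:1301.6378.
5. C. H. S. Hamster and H. J. Hupkes, Stability of traveling waves for reaction-diffusion equations with multiplicative noise, *SIAM J. Appl. Dyn. Syst.* 18 (2019), 205–278.
6. C. H. S. Hamster and H. J. Hupkes, Stability of travelling waves on exponentially long timescales in stochastic reaction-diffusion equations, arXiv:2003.02044.
7. A. Etheridge, R. Forien, T. Hughes and S. Penington, Fluctuations for fully pushed stochastic fronts, arXiv:2604.00128.
8. P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Rational Mech. Anal.* 65 (1977), 335–361.
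9. F. Rothe, Convergence to pushed fronts, *Rocky Mountain J. Math.* 11 (1981), 617–633.
10. W. Shen, Traveling waves in diffusive random media, *J. Dynam. Differential Equations* 16 (2004), 1011–1060.
11. J. An, C. Henderson and L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.
12. J. An, C. Henderson and L. Ryzhik, Front location determines convergence rate to traveling waves, arXiv:2307.09523.
13. H. Doss, *Ann. Inst. H. Poincaré B* 13 (1977), 99–125; H. J. Sussmann, *Ann. Probab.* 6 (1978), 19–41.
14. K. P. Hadeler and F. Rothe, Travelling fronts in nonlinear diffusion equations, *J. Math. Biol.* 2 (1975), 251–263.
15. N. Rosen and P. M. Morse, On the vibrations of polyatomic molecules, *Phys. Rev.* 42 (1932), 210–217.
16. B. Andrews and J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, arXiv:1306.1278.
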